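\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maindefinition}{Definition}
\renewcommand{\themaindefinition}{\Alph{maindefinition}}
\newtheorem{maincorollary}{Corollary}
\renewcommand{\themaincorollary}{\Alph{maincorollary}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Grb}{\mathcal{G}rb}
\newcommand{\Fus}{\mathcal{F}us\mathcal{B}un}
\newcommand{\Ath}{\Fus_A^{ath}(LM)}
\newcommand{\Ext}{\mathcal{E}xt_\Gamma}
\newcommand{\Fr}{\mathcal{F}r_\Gamma}
\newcommand{\Rep}{\mathcal{R}ep_\Gamma}
\newcommand{\E}{\mathcal{E}}
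\newcommand{\U}{\mathcal{U}}
\newcommand{\hc}[1]{\mathrm{h}_{#1}}
\newcommand{\tr}{\mathscr{T}}
\newcommand{\un}{\mathscr{R}}
\newcommand{\eps}{\epsilon}

\title{Transgression and its Inverse without Integrability:\\
Connective Structures and Non-Abelian Gerbes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Waldorf proved that abelian gerbes over a manifold are equivalent to a homotopy
category of fusion bundles over the loop space. His bundles are equivariant under
thin homotopies, and the equivariant structure is assumed to come from a connection.
We show that this assumption always holds. We then identify the category of these
bundles before passing to homotopy classes: transgression is an equivalence with the
category of gerbes with connective structure. On based loops we extend this
equivalence to non-abelian gerbes, for every strict Lie 2-group. Finally, we address
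Waldorf's integrability question for bundles without fusion product: a thin homotopy
equivariant structure comes from a connection if and only if the bundle admits any
connection at all. Under the continuum hypothesis this last condition can fail.
\end{abstract}

\tableofcontents

\section{Summary}

Let $M$ be a connected smooth manifold with base point $x$, and let $A$ be an abelian
Lie group. In the series \cite{I,II,III}, Waldorf describes $A$-gerbes over $M$ by
principal $A$-bundles over the free loop space $LM$. The main theorem of \cite{III}
treats gerbes without connection. It says that regression is an equivalence
\begin{equation}\label{eq:old}
h\un_x\colon h\Fus_A^{th}(LM)\longrightarrow \hc1\Grb_A(M)
\end{equation}
from the homotopy category of \emph{thin fusion bundles} to the category of bundle
gerbes and 2-isomorphism classes of 1-isomorphisms. We strengthen it in three ways.

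First, connections are still present on the left of \eqref{eq:old}. A thin fusion
bundle has identifications between the fibres over thin homotopic loops, and these are
required to be the parallel transport of a connection that respects the fusion product.
Whether this integrability condition is needed is left open in
\cite[Sections 3.1, 3.2]{III}, and such a condition is again imposed in \cite{Wal15}.
Theorem \ref{th:A} removes it.

Second, \eqref{eq:old} only concerns homotopy classes of morphisms, and it has no
preferred inverse. Theorem \ref{th:B} identifies the category of bundles itself, by
means of a canonical functor. It is the middle row of the following diagram, whose top
row is the main theorem of \cite{II}:
\[
\begin{array}{ccc}
\hc1\Grb_A^{\nabla}(M)&\xrightarrow{\quad\tr^\nabla\quad}&\Fus_A^{\nabla sf}(LM)\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
\hc1\Grb_A^{cs}(M)&\xrightarrow{\quad\ \tr\ \quad}&\Ath\\[2pt]
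\big\downarrow&&\big\downarrow\\[2pt]
\hc1\Grb_A(M)&\xleftarrow{\quad h\un_x\quad}&h\Ath .
\end{array}
\]
Here ``$cs$'' stands for a connective structure, that is, a gerbe connection without
curving. The superscript ``$ath$'' (almost-thin) means that no integrability is
assumed. All three rows are equivalences.

Third, \cite[Section 1]{III} names non-abelian structure groups as a distant goal.
Theorem \ref{th:C} extends the middle row to all strict Lie 2-groups. It is a statement
about \emph{based} loops. Some such change is necessary, since already the holonomy of
a non-abelian bundle is not a group-valued function on $LM$. In the abelian case based
and free loops give equivalent categories (Proposition \ref{prop:based}).

All three results rest on a splitting theorem for extensions of the thin fundamental
group (Proposition \ref{prop:split}). It can be read as a global counterpart of
Kapranov's observation that the path groupoid has a free Lie algebroid \cite{Kap}. The
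idea of differentiating a structure on paths and integrating it back goes back to
Barrett, Caetano--Picken and Schreiber--Waldorf \cite{Bar,CP,SW09}. A separate argument
treats bundles without fusion product (Theorem \ref{th:D}).

Let us relate these results to other work. Brylinski \cite{Bry} already constructed the
transgressed bundle from a connective structure alone. For compact $M$ and
$A=\mathrm U(1)$, Kottke and Melrose \cite{KMa} classify by $H^3(M,\Z)$ a different
class of bundles, which are equivariant under reparameterization and satisfy a
regularity condition stronger than smoothness. In \cite{KMb} they treat continuous
loops in all degrees, on the level of cohomology groups. Gerbes with full connection
have been reconstructed from parallel transport along paths \emph{and surfaces}, in
\cite{MaP} for abelian gerbes and in \cite{SW13} for fake-flat non-abelian ones; see
also \cite{Wal17}. Theorem \ref{th:C} uses neither surface holonomy nor fake-flatness.
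For a class of central 2-groups there is another transgression, whose values are
bundles for a loop group \cite{NW,Wal26}. We do not invert that construction here.

\section{Results of this Article}

\subsection{Main Theorems}

We use diffeological spaces and bundles as in \cite{I}. Paths have sitting instants,
$\gamma_2\gamma_1$ means ``first $\gamma_1$, then $\gamma_2$'', and $\bar\gamma$ is the
reversed path. A smooth map has \emph{rank one} if its differential has rank at most
one everywhere. A homotopy is \emph{thin} if it has rank one.

Let $P$ be a principal $A$-bundle over $LM$. An \emph{almost-thin structure}
\cite[Definition 3.1.1]{III} consists of equivariant maps
$d_{\tau_0,\tau_1}\colon P_{\tau_0}\to P_{\tau_1}$, one for each pair of thin homotopic
loops. They satisfy $d_{\tau_1,\tau_2}d_{\tau_0,\tau_1}=d_{\tau_0,\tau_2}$ and are
smooth along every smooth family of thin homotopies. A connection \emph{integrates} $d$
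if its parallel transport along every thin homotopy is given by $d$. Such a connection
has trivial holonomy around rank one tori, so it is thin in the sense of \cite{III}. It
is \emph{superficial} if, in addition, its holonomy around tori is invariant under
homotopies of rank two.

Let $PM^{[k]}$ be the space of $k$-tuples of paths with common initial point and common
end point. A \emph{fusion product} is a smooth bundle morphism
\[
\lambda_{\gamma_1,\gamma_2,\gamma_3}\colon
P_{\bar\gamma_2\gamma_1}\otimes P_{\bar\gamma_3\gamma_2}\to P_{\bar\gamma_3\gamma_1}
\]
over $PM^{[3]}$ that is associative over $PM^{[4]}$. Restricted to paths starting at
$x$, it is the product of a bundle gerbe $\un_x(P)$ over $M$, the \emph{regression} of
$P$. The next definition uses the two elementary conditions listed in
\cite[Section 3.2]{III}, and nothing else.

\begin{maindefinition}\label{def:A}
An almost-thin fusion bundle is a principal $A$-bundle $P$ over $LM$ with a fusion
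product $\lambda$ and an almost-thin structure $d$ such that:
\begin{enumerate}
\item[(a)] $d\circ\lambda=\lambda\circ(d\otimes d)$ between the two ends of every path
in $PM^{[3]}$ that fixes the common initial point and moves each of the three loops by
a thin homotopy;
\item[(b)] $d\bigl(\lambda_{\gamma_1,\gamma_2,\gamma_3}(p\otimes q)\bigr)
=\lambda_{\bar\gamma_3,\bar\gamma_2,\bar\gamma_1}(dq\otimes dp)$, where $d$ is taken
along the rotation of loops by the angle $\pi$.
\end{enumerate}
Together with the bundle morphisms that preserve $\lambda$ and $d$, they form the
category $\Ath$.
\end{maindefinition}

The thin fusion bundles of \cite{III} are those almost-thin fusion bundles for which
$d$ is integrated by a connection that $\lambda$ preserves.

\begin{maintheorem}\label{th:A}
On every almost-thin fusion bundle $(P,\lambda,d)$ there is a superficial connection
that integrates $d$ and is preserved by $\lambda$. Hence $\Ath=\Fus_A^{th}(LM)$, and
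regression is an equivalence $h\Ath\to\hc1\Grb_A(M)$.
\end{maintheorem}

We do not assume that $P$ is locally trivial over the Fr\'echet manifold $LM$. Neither
(a) nor (b) can be omitted (Remark \ref{rem:sharp}).

A \emph{connective structure} on a bundle gerbe is a connection on its principal
$A$-bundle that is preserved by the gerbe product. The 2-category $\Grb_A^{cs}(M)$ is
defined like that of bundle gerbes with connection, but without curvings and without
the conditions involving them. In particular, 1-isomorphisms carry connections, and
2-isomorphisms preserve them.

\begin{maintheorem}\label{th:B}
Transgression is an equivalence of monoidal categories
\[
\tr\colon \hc1\Grb_A^{cs}(M)\longrightarrow\Ath .
\]
\end{maintheorem}

We turn to non-abelian gerbes. Let $\Omega M$ be the space of loops at $x$ with sitting
instants. Let $\pi(M)$ be the \emph{thin fundamental group}, the quotient of $\Omega M$
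by thin homotopies that fix the base point. Let $\Gamma$ be a strict Lie 2-group, given
by a crossed module $t\colon H\to G$ of finite-dimensional Lie groups with action
$(g,h)\mapsto{}^gh$.

\begin{maindefinition}\label{def:B}
A thin extension of $\pi(M)$ by $H$ is an extension of groups
$1\to H\to E\to\pi(M)\to1$ together with a diffeology on
$\tilde E:=\Omega M\times_{\pi(M)}E$ such that:
\begin{enumerate}
\item[(i)] $\tilde E$ is a principal $H$-bundle over $\Omega M$;
\item[(ii)] the product $\tilde E\times\tilde E\to\tilde E$ covering concatenation is
smooth;
\item[(iii)] the identifications $\tilde E_{\gamma_0}=\tilde E_{\gamma_1}$ are smooth
along every smooth family of based thin homotopies.
\end{enumerate}
A thin $\Gamma$-extension has in addition a homomorphism $\phi\colon E\to G$, smooth on
$\tilde E$, with $\phi|_H=t$ and $ehe^{-1}={}^{\phi(e)}h$. Together with the smooth
isomorphisms of extensions that preserve $\phi$, these form a groupoid $\Ext(M)$.
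\end{maindefinition}

Algebraically, a thin $\Gamma$-extension is a butterfly \cite{AN} from $\pi(M)$ to
$\Gamma$. Connective structures on $\Gamma$-gerbes are recalled in Section
\ref{sec:nonab}. A \emph{framing} of a gerbe is a trivialization over the point $x$.

\begin{maintheorem}\label{th:C}
For every strict Lie 2-group $\Gamma$, the bigroupoid $\Fr(M)$ of framed
$\Gamma$-gerbes with connective structure over $M$ is equivalent to the groupoid
$\Ext(M)$.
\end{maintheorem}

For $H=1$ this is Barrett's theorem, which we use in the proof. For $G=1$ and $H=A$ the
two sides are equivalent to those of Theorem \ref{th:B} (Remark \ref{rem:ab}).

\begin{maincorollary}\label{co:A}
Forgetting the connective structure gives a surjection from isomorphism classes of thin
$\Gamma$-extensions to isomorphism classes of framed $\Gamma$-gerbes. It is a bijection
if $t_*\colon\mathfrak h\to\mathfrak g$ is surjective, for instance for the automorphism
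2-group of a compact connected Lie group.
\end{maincorollary}

At the end of \cite[Section 3.1]{III}, Waldorf asks whether every almost-thin structure
is integrable, also in the absence of a fusion product.

\begin{maintheorem}\label{th:D}
An almost-thin structure on a principal $A$-bundle $P$ over $LM$ is integrable if and
only if $P$ admits a connection. In particular, every almost-thin structure on a
locally trivial bundle is integrable.
\end{maintheorem}

In Appendix \ref{sec:app} we construct, assuming the continuum hypothesis, an
almost-thin diffeological bundle that has no connection. So the unrestricted statement
is not provable in ZFC. We do not know whether it can be refuted in ZFC.

\subsection{Application to Lifting Problems}

Let $\widehat K$ be a central extension of a Lie group $K$ by $A$, and let $F$ be a
principal $K$-bundle with connection over $M$. A \emph{geometric lift} of $F$ is a lift
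of the structure group to $\widehat K$ together with a lift of the connection. By
\cite[Theorem 2.2]{Wal11}, the geometric lifts of scalar curvature $\rho$ correspond to
the connection-preserving 1-isomorphisms from the lifting gerbe $\mathcal G_F$ to the
trivial gerbe $\mathcal I_{-\rho}$ with curving $-\rho$. As $\rho$ varies, these are
exactly the trivializations of $\mathcal G_F$ in $\Grb_A^{cs}(M)$. Thus Theorem
\ref{th:B} gives the following refinement of \cite[Theorem C]{III}, in which homotopy
classes no longer appear.

\begin{maincorollary}
The sections of $\tr(\mathcal G_F)$ that preserve $\lambda$ and $d$ are in bijection
with the isomorphism classes of geometric lifts of $F$. In particular, for an oriented
Riemannian manifold, the thin fusion-preserving complex orientations of $LM$ are in
bijection with the isomorphism classes of $\mathrm{Spin}^{\mathbb C}$-structures with
spin connection.
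\end{maincorollary}

\section{Extensions of the Thin Fundamental Group}\label{sec:split}

A smooth path without sitting instants is tacitly composed with a fixed smoothing
function of $[0,1]$. Most of our thin homotopies come from the following observation.
\begin{enumerate}
\item[(T)] Let $N\subseteq\R^k$ be open and convex, let $f\colon N\to M$ have rank one,
and let $\psi_0,\psi_1$ be paths in $N$ with the same end points. Then
$f\circ((1-s)\psi_0+s\psi_1)$ is a thin homotopy with fixed end points. It depends
smoothly on $f$, $\psi_0$ and $\psi_1$.
\end{enumerate}
The associativity, unit and inverse laws for paths are of this form. So they may be
used in smooth families, and inversion in a thin extension is smooth.

Let $E$ be a thin extension of $\pi(M)$ by $H$, and let $U\subseteq M$ be a connected
open neighbourhood of $x$. We write $E|_U$ for the pullback along $\pi(U)\to\pi(M)$. A
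\emph{splitting} of $E|_U$ is a homomorphic section that is smooth over $\Omega U$. A
\emph{cocycle} for $E$ over $U$ consists of
\begin{itemize}
\item an open cover $(U_i)$ of $U$,
\item smooth families of paths $\kappa_i(y)$ in $M$ from $x$ to $y\in U_i$, and
\item smooth lifts $e_{ij}\colon U_i\cap U_j\to\tilde E$ of the loops
$\bar\kappa_i\kappa_j$, such that $e_{ij}e_{jk}=e_{ik}$ in $E$.
\end{itemize}

\begin{proposition}\label{prop:split}
If $E$ has a cocycle over $U$, then $E|_U$ has a splitting.
\end{proposition}

The proof takes the rest of this section. We first turn $E$ into a groupoid. For a path
$\gamma$ in $U$ from $y$ to $z$, let $\E_\gamma$ be the set of families $(e^{ji})$,
indexed by the $i,j$ with $y\in U_i$ and $z\in U_j$, where $e^{ji}\in E$ lies over
$\overline{\kappa_j(z)}\,\gamma\,\kappa_i(y)$ and
\[
e^{j'i'}=e_{j'j}(z)\,e^{ji}\,e_{ii'}(y).
\]
Any one component determines the family. The pullback of $\tilde E$ to a manifold is an
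ordinary principal bundle \cite[Theorem 3.1.7]{I}. Hence Definition \ref{def:B} implies:
\begin{enumerate}
\item[(E1)] The set $\E_\gamma$ depends only on the thin homotopy class of $\gamma$.
Multiplication in $E$ makes these sets the arrows of a groupoid over $U$.
\item[(E2)] Over a smooth family of paths parameterized by a manifold, the sets
$\E_\gamma$ form a smooth fibre bundle with fibre $H$, compatibly with pullbacks. Units,
composition and inversion are smooth. So are the identifications along smooth families
of thin homotopies.
\end{enumerate}
From (E1) and (E2) alone we will construct elements $F(\gamma)\in\E_\gamma$ that depend
smoothly on $\gamma$, are invariant under thin homotopy, and satisfy
$F(\gamma_2\gamma_1)=F(\gamma_2)F(\gamma_1)$. This suffices. Indeed, choose $i$ with
$x\in U_i$ and $k\in E$ over the loop $\kappa_i(x)$. Then
$\gamma\mapsto kF(\gamma)^{ii}k^{-1}$ is a splitting.

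Properties (E1) and (E2) are preserved by pullback along smooth maps. We embed $U$ in
some $\R^n$ and pull back along the retraction of a tubular neighbourhood. So we may
assume that $U$ is open in $\R^n$.

The straight segments $[y,y+w]$ form a finite-dimensional family of paths. Over $w=0$
the bundle of (E2) has the unit section. We extend it to a smooth section
\[
\sigma(y,w)\in\E_{[y,y+w]},\qquad \sigma(y,0)=1_y,
\]
over a neighbourhood of $U\times\{0\}$. This is the only choice in the construction.

Let $f\colon N\to U$ have rank one, with $N\subseteq\R^k$ open and convex. Put
$\E^f(a,b):=\E_{f\circ[a,b]}$. By (T), (E1) and (E2), this is a Lie groupoid over $N$
whose arrows form a fibre bundle over $N\times N$. Hence it is the gauge groupoid of a
principal bundle. A connection on that bundle is the same as a smooth choice of vectors
$\theta(a,v)$, linear in $v\in\R^k$, such that $\theta(a,v)$ is tangent to $\E^f(a,-)$
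at the unit and projects to $v$. Its parallel transport along a path from $a$ to $b$ is
an element of $\E^f(a,b)$.

We now define such a connection. Put
\[
f_{a,\delta}(w):=\frac{f(a+\delta w)-f(a)}{\delta},\qquad f_{a,0}:=\mathrm df_a .
\]
This is smooth in $(a,\delta,w)$ and has rank one as a function of $w$. For $(\eps,\delta)$
near $(0,0)$, consider the paths
\[
c(\eps,\delta,a,v)\colon\ u\longmapsto f(a)+\eps f_{a,\delta}(uv).
\]
For $\eps=0$ the path is constant. For $\delta=0$ it is a straight segment. For
$\eps=\delta$ it is $f\circ[a,a+\eps v]$. We call a smooth section
$S(\eps,\delta)\in\E_{c(\eps,\delta,a,v)}$ \emph{admissible} for $(a,v)$ if
\[
S(0,\delta)=1_{f(a)}\quad\text{and}\quad
S(\eps,0)=\sigma\bigl(f(a),\eps\,\mathrm df_a(v)\bigr).
\]
Admissible sections exist: in a local trivialization with fibre $H$, take
$S(\eps,0)S(0,0)^{-1}S(0,\delta)$. The same formula shows that they can locally be
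chosen smooth in $(a,v)$, and in any further parameters on which $f$ depends. We define
\[
\theta_f(a,v):=\frac{\mathrm d}{\mathrm d\eps}\Big|_{\eps=0}S(\eps,\eps),
\qquad S(\eps,\eps)\in\E^f(a,a+\eps v).
\]
Two admissible sections agree on both axes, so they have the same differential at the
origin. Hence $\theta_f$ is well defined and smooth.

\begin{lemma}\label{lem:nat}
$\theta_f$ is a connection. For every smooth map $\psi\colon N'\to N$ between convex
open sets, we have $\E^{f\circ\psi}=\psi^*\E^f$ and $\theta_{f\circ\psi}=\psi^*\theta_f$.
\end{lemma}

\begin{proof}
For $\mu\in\R$ we have $c(\eps,\delta,a,\mu v)=c(\mu\eps,\mu\delta,a,v)$. If $S$ is
admissible for $(a,v)$, then $S(\mu\eps,\mu\delta)$ is admissible for $(a,\mu v)$. Thus
$\theta_f(a,\mu v)=\mu\,\theta_f(a,v)$. A smooth map that is homogeneous of degree one
is linear, so $\theta_f$ is a connection.

The identification of the groupoids is (T). Let $a=\psi(a')$. Then
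$(f\circ\psi)_{a',\delta}=f_{a,\delta}\circ\psi_{a',\delta}$. The paths
$u\mapsto\psi_{a',\delta}(uv)$ and $u\mapsto u\,\psi_{a',\delta}(v)$ have the same end
points. We apply (T) to them and to the rank one map $f(a)+\eps f_{a,\delta}$. This
gives a smooth family of thin homotopies between the path $c(\eps,\delta,a',v)$ formed
with $f\circ\psi$ and the path $c(\eps,\delta,a,\psi_{a',\delta}(v))$ formed with $f$.

Let $S(\eps,\delta;w)$ be admissible for $f$ and $(a,w)$, and smooth in $w$ near
$\mathrm d\psi_{a'}(v)$. By (E2),
\[
S'(\eps,\delta):=S\bigl(\eps,\delta;\psi_{a',\delta}(v)\bigr)
\]
is a smooth section, and it is admissible for $f\circ\psi$ and $(a',v)$. Since
$S(0,0;w)$ does not depend on $w$, the chain rule gives
$\frac{\mathrm d}{\mathrm d\eps}|_0S'(\eps,\eps)=\theta_f(a,\mathrm d\psi_{a'}(v))$ in
$\E^f$.
\end{proof}

\begin{lemma}\label{lem:flat}
The connection $\theta_f$ is flat.
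\end{lemma}

\begin{proof}
Let $N_0$ be the union of $\{\mathrm df\ne0\}$ and the interior of $\{\mathrm df=0\}$.
It is open and dense, and $f$ has locally constant rank on it. By the rank theorem,
near each point of $N_0$ we can write $f=g\circ\psi$ with $g$ defined on an interval.
There $\theta_f=\psi^*\theta_g$ is flat. The curvature is continuous, so it vanishes on
all of $N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:split}]
Extend a path $\gamma$ by constants to a map $\R\to U$. Let
$F(\gamma)\in\E^\gamma(0,1)=\E_\gamma$ be the parallel transport of $\theta_\gamma$ from
$0$ to $1$. It is smooth in families, because solutions of ordinary differential
equations depend smoothly on parameters. By Lemma \ref{lem:nat}, the parallel transport
of any $\theta_f$ along a path $\psi$ is $F(f\circ\psi)$.

Taking $f=\gamma_2\gamma_1$ gives $F(\gamma_2\gamma_1)=F(\gamma_2)F(\gamma_1)$. In
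particular, $F$ sends constant paths to units. Now let $f$ be a thin homotopy from
$\gamma_0$ to $\gamma_1$, extended by constants to $\R^2$. By Lemma \ref{lem:flat}, the
parallel transport around the unit square is trivial. As $f$ is constant on two sides of
the square, we get $F(\gamma_0)=F(\gamma_1)$.
\end{proof}

\section{Proof of Theorems \ref{th:A} and \ref{th:B}}\label{sec:ab}

We use two results of Waldorf.
\begin{enumerate}
\item[(W1)] Holonomy is an isomorphism from the group of isomorphism classes of
$A$-bundles with connection over $M$ onto the group of \emph{fusion maps}. These are the
smooth maps $f\colon LM\to A$ that are invariant under thin homotopy and satisfy
$f(\bar\gamma_2\gamma_1)f(\bar\gamma_3\gamma_2)=f(\bar\gamma_3\gamma_1)$
\cite[Theorem A]{I}.
\item[(W2)] The transgression $\tr^\nabla(\mathcal G)$ of a gerbe with connection is an
almost-thin fusion bundle. Its structure $d$ is integrated by a superficial connection
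that $\lambda$ preserves, and $\un_x(\tr^\nabla\mathcal G)\cong\mathcal G$
\cite[Theorem A]{II}, \cite[Section 3.2]{III}.
\end{enumerate}

Let $(P,\lambda,d)$ be an almost-thin fusion bundle. We identify the fibres over thin
homotopic loops by means of $d$; the cocycle condition makes this consistent. In
particular, $P_{\bar\kappa\alpha\kappa}=P_\alpha$ and $P_{\beta\alpha}=P_{\alpha\beta}$,
smoothly in all the paths involved.

By (a), $\lambda_{\gamma_1,\gamma_2,\gamma_3}$ depends only on the thin homotopy classes
of the $\gamma_i$. It also does not change when every $\gamma_i$ is replaced by
$\kappa\gamma_i$, as one sees by appending longer and longer initial pieces of $\kappa$.
By (b), the same is then true for the replacement of $\gamma_i$ by $\gamma_i\kappa$.

For loops $\alpha,\beta$ at a common point, $p\in P_\alpha$ and $q\in P_\beta$, we put
\[
m_{\beta,\alpha}(q\otimes p):=\lambda_{\alpha,1,\bar\beta}(p\otimes q)\in P_{\beta\alpha},
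\]
where $1$ is the constant path. Then
\begin{align}
\lambda_{\gamma_1,\gamma_2,\gamma_3}(p\otimes q)
 &=m_{\bar\gamma_3\gamma_2,\,\bar\gamma_2\gamma_1}(q\otimes p),\label{eq:m1}\\
m_{\bar\kappa\beta\kappa,\,\bar\kappa\alpha\kappa}&=m_{\beta,\alpha},\label{eq:m2}\\
m_{\beta,\alpha}(q\otimes p)&=m_{\alpha,\beta}(p\otimes q).\label{eq:m3}
\end{align}
For \eqref{eq:m1}, append $\bar\gamma_2$ to the three paths. For \eqref{eq:m2}, use
$\lambda_{\bar\kappa\alpha\kappa,1,\bar\kappa\bar\beta\kappa}
=\lambda_{\alpha\kappa,\kappa,\bar\beta\kappa}=\lambda_{\alpha,1,\bar\beta}$. Equation
\eqref{eq:m3} is (b) for the triple $(\alpha,1,\bar\beta)$.

By \eqref{eq:m1}, the associativity of $\lambda$ for
$(\alpha,1,\bar\beta,\bar\beta\bar\gamma)$ says that $m$ is associative. Hence the pairs
$([\alpha],p)$ with $[\alpha]\in\pi(M)$ and $p\in P_\alpha$ form a central thin extension
$E(P)$ of $\pi(M)$ by $A$. Its bundle over $\Omega M$ is the restriction of $P$. The
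functor $P\mapsto E(P)$ sends tensor products to Baer sums.

\begin{lemma}\label{lem:sections}
Restriction to $\Omega M$ is a bijection from the smooth sections of $P$ that preserve
$\lambda$ and $d$ to the splittings of $E(P)$.
\end{lemma}

\begin{proof}
Such a section restricts to a splitting, by the definition of $m$. It is determined by
its restriction, because every loop is thin homotopic to a loop at $x$.

Let $s$ be a splitting. By \eqref{eq:m3} we have $s(\beta\alpha)=s(\alpha\beta)$ in
$P_{\beta\alpha}=P_{\alpha\beta}$. Hence $s(\bar\beta\alpha\beta)=s(\alpha)$ in
$P_\alpha$. For $\tau\in LM$, choose a path $\kappa$ from $x$ to $\tau(0)$ and put
\[
\hat s(\tau):=s(\bar\kappa\tau\kappa)\in P_{\bar\kappa\tau\kappa}=P_\tau .
\]
By the previous identity this does not depend on $\kappa$. It is smooth, since $\kappa$
can locally be chosen to depend smoothly on $\tau(0)$.

Suppose that a thin homotopy from $\tau_0$ to $\tau_1$ moves the base point along a path
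$\nu$. By (T), the loops $\tau_0$ and $\bar\nu\tau_1\nu$ are thin homotopic with fixed
base point. So $\hat s$ preserves $d$. By \eqref{eq:m2}, $\hat s$ is multiplicative for
$m$ at every base point. By \eqref{eq:m1}, it preserves $\lambda$.
\end{proof}

Let $E$ be a central thin extension by $A$. Choose a good cover $(U_i)$ of $M$, paths
$\kappa_i$, and smooth lifts $e_{ij}$ of $\bar\kappa_i\kappa_j$. The maps
$e_{ij}e_{jk}e_{ik}^{-1}$ take values in $A$ and define a class
$o(E)\in\check H^2(M,\underline A)$. This class is additive under Baer sums. By
\eqref{eq:m1}, $o(E(P))$ is, up to a sign convention, the class that classifies the
bundle gerbe $\un_x(P)$.

\begin{proposition}\label{prop:inj}
Central thin extensions with the same class are isomorphic. Almost-thin fusion bundles
with isomorphic regressions are isomorphic.
\end{proposition}

\begin{proof}
If $o(E)=0$, then the $e_{ij}$ can be corrected to a cocycle over $M$. So $E$ has a
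splitting by Proposition \ref{prop:split}. For the first claim, apply this to the Baer
difference of the two extensions. For the second, apply it to $E(P_1^*\otimes P_2)$. By
Lemma \ref{lem:sections} we obtain a section of $P_1^*\otimes P_2$ that preserves
$\lambda$ and $d$. This is an isomorphism $P_1\to P_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:A}]
The gerbe $\un_x(P)$ is isomorphic to a gerbe $\mathcal G$ that has a connection
\cite[Lemma 5.1]{III}. By (W2) and Proposition \ref{prop:inj}, we have
$P\cong\tr^\nabla(\mathcal G)$ in $\Ath$. Pull back the connection of
$\tr^\nabla(\mathcal G)$ along this isomorphism. It has the required properties. So the
two categories of bundles coincide, and the last claim follows from \eqref{eq:old}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:B}]
We first define the functor. Every connective structure admits a curving
\cite[Lemma A.1]{III}. Once curvings are chosen, a 1-isomorphism
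$\mathcal A\colon\mathcal G\to\mathcal H$ in $\Grb_A^{cs}(M)$ is a connection-preserving
1-isomorphism $\mathcal G\to\mathcal H\otimes\mathcal I_\eta$ for a unique 2-form $\eta$.
The bundle $\tr^\nabla(\mathcal I_\eta)$ is canonically trivial as an almost-thin fusion
bundle \cite[Proposition 3.2.3]{III}. Thus $\tr^\nabla$ induces a monoidal functor $\tr$.

Explicitly, the fibre of $\tr(\mathcal G)$ over $\tau$ is the set of isomorphism classes
of trivializations of $\tau^*\mathcal G$. The morphism $\tr(\mathcal A)$ is composition
with $\tau^*\mathcal A^{-1}$. The curvings do not enter, since they are unique up to
2-forms on $M$, and these vanish on loops and on thin homotopies.

The proof of Theorem \ref{th:A} shows that $\tr$ is essentially surjective. Suppose that
$\tr(\mathcal G)\cong\tr(\mathcal H)$. By (W2) the underlying gerbes are isomorphic, and
by \cite[Lemma 5.3]{III} an isomorphism between them can be equipped with a connection.
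So the set $\mathrm{Hom}(\mathcal G,\mathcal H)$ is empty if and only if
$\mathrm{Hom}(\tr\mathcal G,\tr\mathcal H)$ is empty.

Assume that they are not empty. By descent, the first is a torsor over the group of
isomorphism classes of $A$-bundles $B$ with connection over $M$. The second is a torsor
over the group of fusion maps. Tensoring $\mathcal A$ with $B$ multiplies
$\tr(\mathcal A)$ by the holonomy of $B$, or by its inverse, according to conventions. By
(W1), $\tr$ is therefore a bijection between the two Hom-sets.
\end{proof}

\begin{proposition}\label{prop:based}
The functor $P\mapsto E(P)$ is an equivalence from $\Ath$ to the groupoid of central thin
extensions of $\pi(M)$ by $A$.
\end{proposition}

\begin{proof}
It is full and faithful by Lemma \ref{lem:sections}, applied to $P_1^*\otimes P_2$. By
(W2), every class in $\check H^2(M,\underline A)$ has the form $o(E(P))$. So the functor
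is essentially surjective by Proposition \ref{prop:inj}.
\end{proof}

\begin{remark}\label{rem:sharp}
Let $M=\R^2$ and $A=\R$, and let $P$ be the trivial bundle. First let $d$ be trivial, and
let $\lambda$ be addition corrected by the term
$\int_{\bar\gamma_2\gamma_1}\xi_1\cdot\int_{\bar\gamma_3\gamma_2}\xi_2$. Here
$\xi_1,\xi_2$ are 1-forms whose differentials are linearly independent over $\R$. Then
(a) holds and (b) fails. Next let $\lambda$ be trivial, and let $d_{\tau_0,\tau_1}$ add
$\int|\dot\tau_1|^2-\int|\dot\tau_0|^2$. Then (b) holds, and (a) fails for
reparameterizations of $\gamma_2$. Neither object is isomorphic to the trivial one,
although every gerbe over $\R^2$ is trivial.
\end{remark}

\section{Non-Abelian Gerbes}\label{sec:nonab}

\subsection{Connective Structures}

The group of morphisms of $\Gamma$ is $\Gamma_1=H\rtimes G$. Source and target are the
homomorphisms $\partial_0(h,g)=g$ and $\partial_1(h,g)=t(h)g$. For a manifold $U$ we
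define a bigroupoid $\mathcal C(U)$ as follows.
\begin{itemize}
\item Objects are principal $G$-bundles with connection.
\item A 1-morphism $P_0\to P_1$ is a principal $\Gamma_1$-bundle $Q$ with connection,
together with connection-preserving isomorphisms $(\partial_i)_*Q\cong P_i$.
\item 2-morphisms are the isomorphisms of such data.
\end{itemize}
The composite of $Q$ and $Q'$ is obtained from $Q'\times_{P_1}Q$ by extending the
structure group along the composition $\Gamma_1\times_G\Gamma_1\to\Gamma_1$.

The morphisms of $\mathcal C$ satisfy descent. So $\mathcal C$ embeds fully faithfully
into its stackification \cite{NS}, which is the 2-stack $\Grb_\Gamma^{cs}$ of
\emph{$\Gamma$-gerbes with connective structure}. Without the connections one obtains
the usual $\Gamma$-gerbes.

A connection on $P\times_G\Gamma_1$ is a pair $(\varphi,\omega)$, where $\omega$ is a
connection on $P$ and $\varphi\in\Omega^1(U,P\times_G\mathfrak h)$. It defines a
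1-morphism
\begin{equation}\label{eq:shift}
\varphi\colon(P,\omega)\to(P,\omega+t_*\varphi).
\end{equation}
Composition of these 1-morphisms is addition of the forms $\varphi$. If $Q$ has a
section, then its structure group reduces to $G$. In that case $Q$ is a 1-morphism
\eqref{eq:shift} followed by an isomorphism of $G$-bundles with connection. Thus we
recover the 1-form part of the usual local data of a gerbe connection \cite{BM,LSX,SW13}.

For $x\in U$, the bigroupoid $\Fr(U)$ is the homotopy fibre of
$\Grb_\Gamma^{cs}(U)\to\Grb_\Gamma^{cs}(\{x\})$ over the trivial gerbe.

\begin{remark}\label{rem:ab}
Let $G=1$ and $H=A$. Then $\Grb_\Gamma^{cs}=\Grb_A^{cs}$. The 2-automorphisms of a
1-isomorphism over $M$ are the constant maps $M\to A$. They act simply transitively on
the ways of making it compatible with given framings. Hence
$\Fr(M)\simeq\hc1\Grb_A^{cs}(M)$. On the other side, $\Ext(M)\simeq\Ath$ by Proposition
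\ref{prop:based}.
\end{remark}

\subsection{Proof of Theorem \ref{th:C}}

We show that $\Ext$ and $\Fr$ are obtained by gluing the same local model. From now on
$U$ denotes a connected open neighbourhood of $x$ in $M$. Let $\Rep(U)$ be the groupoid
whose objects are the homomorphisms $\pi(U)\to G$ and whose morphisms are the
homomorphisms $\pi(U)\to\Gamma_1$, all smooth on $\Omega U$.

\begin{lemma}\label{lem:model}
There are fully faithful functors $\Ext(U)\leftarrow\Rep(U)\to\Fr(U)$, compatible with
restriction. Their essential images consist of the extensions that have a splitting, and
of the framed gerbes whose gerbe is isomorphic to an object of $\mathcal C(U)$.
\end{lemma}

\begin{proof}
The first functor sends $\rho$ to $E_\rho=H\rtimes_\rho\pi(U)$, with
$\phi(h,\gamma)=t(h)\rho(\gamma)$. A morphism $E_\rho\to E_{\rho'}$ has the form
$(h,\gamma)\mapsto(hk(\gamma)^{-1},\gamma)$ with $k$ smooth. Such a map is a
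$\phi$-preserving homomorphism if and only if $\rho'=t(k)\rho$ and $(k,\rho)$ is a
homomorphism to $\Gamma_1$. An extension with a splitting $s$ is isomorphic to
$E_{\phi\circ s}$.

For the second functor we use Barrett's theorem \cite{Bar,CP,SW09}. For every Lie group,
holonomy is a bijection from the isomorphism classes of principal bundles over $U$ with
connection and a point over $x$ to the smooth homomorphisms defined on $\pi(U)$.
Isomorphisms between such pointed bundles are unique.

A point $p\in P_x$ defines a framing of an object $P$ of $\mathcal C(U)$. Every framing
is isomorphic to one of this form, because a bundle over a point has a section. A framed
1-morphism $(P_0,p_0)\to(P_1,p_1)$ is a 1-morphism $Q$ with a point $q\in Q_x$ that maps
to $p_0$ and $p_1$. By Barrett's theorem for $\Gamma_1$ and $G$, these correspond, up to
unique 2-isomorphism, to the smooth homomorphisms $\pi(U)\to\Gamma_1$ whose source and
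target are the holonomies of $P_0$ and $P_1$.
\end{proof}

We call $K\subseteq M$ a \emph{thin set} if it is compact and connected, contains $x$,
and has two-dimensional Hausdorff measure zero. Finite unions of thin sets are thin. The
image of a path starting at $x$ is thin. By the area formula, so is the image of a based
thin homotopy.

\begin{lemma}\label{lem:local}
Let $K$ be a thin set, and let an object of $\Ext(M)$ or of $\Fr(M)$ be given. Then
there is $U\supseteq K$ over which the object lies in the essential image of $\Rep(U)$.
\end{lemma}

\begin{proof}
We begin with a statement about covers. Let finitely many open sets $V_a$ cover $K$, and
let $Q_{ab}$ be principal bundles over $V_a\cap V_b$. We claim that $K$ is covered by
finitely many open sets $U_i\subseteq V_{a(i)}$ such that no three of them meet and
$Q_{a(i)a(j)}$ has a section over $U_i\cap U_j$.

To see this, shrink the $V_a$ to open sets $V_a'$ that still cover $K$ and have compact
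closure in $V_a$. By Lebesgue's lemma there is $\delta>0$ with two properties. Every set
of diameter less than $\delta$ that meets $K$ lies in some $V_a'$. Every subset of
$V_a'\cap V_b'$ of diameter less than $\delta$ lies in an open set over which $Q_{ab}$
is trivial. By Szpilrajn's theorem \cite[Chapter VII]{HW}, a compact metric space of
two-dimensional Hausdorff measure zero has covering dimension at most one. So $K$ has a
finite closed cover by sets of diameter less than $\delta$, no three of which meet.
Sufficiently small open neighbourhoods of these sets prove the claim.

In both cases below, $U$ is the component of $x$ in $\bigcup U_i$.

Let $E$ be an extension. Choose the $V_a$ so that families of paths $\kappa_a$ exist, and
let $Q_{ab}$ be the pullback of $\tilde E$ along $\bar\kappa_a\kappa_b$. For $i<j$ choose
sections $e_{ij}$, and put $e_{ji}=e_{ij}^{-1}$ and $e_{ii}=1$. As there are no triple
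intersections, this is a cocycle over $U$. By Proposition \ref{prop:split}, $E|_U$ has a
splitting.

Now consider a gerbe. It is given by objects $(P_a,\omega_a)$ over open sets $V_a$,
1-morphisms $Q_{ab}$, and 2-morphisms over triple intersections. We restrict these data to
the $U_i$. Up to isomorphism, only the objects and the 1-morphisms $Q_{ij}$ with $i<j$
remain. Each $Q_{ij}$ has a section, so it consists of a form $\varphi_{ij}$ as in
\eqref{eq:shift} and a bundle isomorphism. These isomorphisms glue the $P_i$ to a
$G$-bundle $P$ over $U$, and then $\omega_j=\omega_i+t_*\varphi_{ij}$. A partition of
unity gives forms $\psi_i$ with $\varphi_{ij}=\psi_j-\psi_i$. Hence the forms
$\omega_i-t_*\psi_i$ define a global connection $\omega$ on $P$. The 1-morphisms
$\psi_i\colon(P,\omega)\to(P,\omega_i)$ form an isomorphism from $(P,\omega)$ to the given
gerbe over $U$.
\end{proof}

A \emph{thin cover} is a set $\U$ of connected open neighbourhoods of $x$ that is closed
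under passing to smaller ones, and such that every thin set lies in a member of $\U$. We
write $U\wedge V$ for the component of $x$ in $U\cap V$. A thin set that lies in $U$ and
in $V$ lies in $U\wedge V$. So the intersection of two thin covers is a thin cover. Limits
over the poset $\U$ are understood as homotopy limits.

\begin{lemma}\label{lem:descent}
For every thin cover $\U$, the restriction functors
\[
\Ext(M)\to\lim_{U\in\U}\Ext(U)\quad\text{and}\quad\Fr(M)\to\lim_{U\in\U}\Fr(U)
\]
are equivalences.
\end{lemma}

\begin{proof}
Let $(E_U)$ be a compatible family of extensions. Every plot of $(\Omega M)^k$ factors
locally through $(\Omega U)^k$ for some $U\in\U$. Moreover,
$\Omega U\cap\Omega V=\Omega(U\wedge V)$. Hence the bundles $\tilde E_U$, their products
and their maps to $G$ glue to corresponding data over $\Omega M$.

A based thin homotopy lies in some $U\in\U$, and so it identifies the fibres over its two
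ends. Any finite number of thin homotopies lie in a common $U$. Therefore this
identification depends only on the two loops and satisfies the cocycle condition. For the
same reason it is compatible with the product, and the product is associative. It is
smooth, because a smooth family of thin homotopies lies locally in one $U$. We obtain a
thin $\Gamma$-extension of $\pi(M)$ that restricts to the given family. Morphisms glue
uniquely in the same way.

For gerbes we use the criterion behind the Seifert--van Kampen theorem of
\cite[Section A.3]{Lur}. For $y\in M$, let $\U_y$ be the poset of members of $\U$ that
contain $y$. It is not empty, and we claim that its nerve is contractible. Let
$S\subseteq\U_y$ be finite. In each $U\in S$ choose a path from $x$ to $y$, and let
$W\in\U$ contain all these paths. Then $U\wedge W\in\U_y$ for all $U\in S$. The relations
$U\supseteq U\wedge W\subseteq W$ show that the inclusion $S\to\U_y$ is null-homotopic on
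nerves. This proves the claim.

The nerve of $\U_y$ is the stalk at $y$ of the simplicial presheaf
$\operatorname{hocolim}_{U\in\U}U$ on $M$. So the map from this presheaf to $M$ is a
stalkwise weak equivalence. Stacks of bigroupoids are local with respect to such maps
\cite{DHI}. Hence $\Grb_\Gamma^{cs}(M)\simeq\lim_U\Grb_\Gamma^{cs}(U)$. Since $\U=\U_x$ is
contractible, the limit of the constant diagram $\Grb_\Gamma^{cs}(\{x\})$ is
$\Grb_\Gamma^{cs}(\{x\})$ itself. Taking homotopy fibres gives the claim for $\Fr$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:C}]
By Lemmas \ref{lem:model} and \ref{lem:descent}, the groupoid $\lim_{U\in\U}\Rep(U)$ embeds
fully faithfully into both $\Ext(M)$ and $\Fr(M)$. These embeddings are compatible with
shrinking $\U$. Given an object of either side, the sets $U$ over which it comes from
$\Rep(U)$ form a thin cover, by Lemma \ref{lem:local}. The object lies in the essential
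image for this cover. Since thin covers form a directed set, we obtain equivalences
\[
\Ext(M)\ \xleftarrow{\ \simeq\ }\ \operatorname*{colim}_{\U}\ \lim_{U\in\U}\Rep(U)
\ \xrightarrow{\ \simeq\ }\ \Fr(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{co:A}]
We have to show that connective structures on a given $\Gamma$-gerbe exist, and that they
are unique up to isomorphism if $t_*$ is surjective. For related existence results see
\cite{LSX,Wal26}.

The connective structures form a stack over $M$. Where the gerbe is trivialized, this is
the stack associated with the objects $\omega\in\Omega^1(\mathfrak g)$ and the morphisms
\eqref{eq:shift}. A change of trivialization is locally given by a $G$-valued function
$g$. It acts by $\omega\mapsto\mathrm{Ad}_g\omega-\mathrm dg\,g^{-1}$ and
$\varphi\mapsto{}^g\varphi$. So the local isomorphism classes are the sections of an affine
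bundle with fibres modelled on $T_y^*M\otimes\operatorname{coker}t_*$. This bundle has a
global section, and only one if $t_*$ is surjective.

The objects in the class of a given section form an abelian gerbe. Its band is the sheaf of
sections of a vector bundle with fibres $T_y^*M\otimes\ker t_*$. This sheaf is fine, so
its $H^2$ and $H^1$ vanish. Hence the gerbe has a global object, which is unique up to
isomorphism.
\end{proof}

\section{Integrability without Fusion}

We prove Theorem \ref{th:D}. A locally trivial bundle over $LM$ has a connection, because
$LM$ is smoothly paracompact \cite[Section 42]{KrM}. So let $(P,d)$ be an almost-thin
bundle with some connection $\omega_0$. We have to find a connection that integrates $d$.
Pulling back along the retraction of a tubular neighbourhood, we may assume that $M$ is
open in $\R^n$.

We first extend $d$, up to second order, to the insertion of an arbitrary small loop. Then
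we sweep out a narrow cylinder by such insertions.

Choose finitely many matrices $L_k$ of rank one and numbers $\rho_k\in\R$ such that
\begin{equation}\label{eq:rho}
\sum_k\rho_kL_k=\mathrm{id}\quad\text{and}\quad
\sum_k\rho_k\,L_kv\otimes L_kv=v\otimes v\quad\text{for all }v\in\R^n .
\end{equation}
This is possible. The rank one matrices $L$ span $\mathrm{End}(\R^n)$, and by polarization
the maps $L\otimes L$ span $\mathrm{End}(S^2\R^n)$. A pair $L,-L$ with opposite weights
contributes only to the first sum. With equal weights it contributes only to the second.

Let $\sigma$ be a loop at $y\in M$. Let $B_y$ be the largest open ball around $0$ with
$y+B_y\subseteq M$, and let $\ell$ be a loop at $0$ in $B_y$. We write $\ell\cdot\sigma$
for $\sigma$ followed by $y+\ell$. Let
$\Theta_0(\sigma,\ell)\colon P_\sigma\to P_{\ell\cdot\sigma}$ be
$d_{\sigma,0\cdot\sigma}$ followed by the parallel transport of $\omega_0$ along
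$\mu\mapsto(\mu\ell)\cdot\sigma$, $0\le\mu\le1$.

If $\ell$ has a based thin contraction in $B_y$, then so do the loops $\mu\ell$. In this
case we define $F(\sigma,\ell)$ in the Lie algebra $\mathfrak a$ of $A$ by
\[
d_{\sigma,(\mu\ell)\cdot\sigma}=\Theta_0(\sigma,\mu\ell)\cdot\exp F(\sigma,\mu\ell),
\qquad F(\sigma,0)=0,
\]
and by continuity in $\mu$. The function $F$ is smooth on every family in which the
contractions can be chosen smoothly.

For an arbitrary loop $\ell$, the loop $L_k\ell$ lies in a line, so its linear contraction
is thin. Whenever $\ell$ and all $L_k\ell$ lie in $B_y$, we can therefore put
\[
\Theta(\sigma,\ell):=\Theta_0(\sigma,\ell)\cdot\exp\sum_k\rho_kF(\sigma,L_k\ell).
\]
This is smooth in $(\sigma,\ell)$.

\begin{lemma}\label{lem:jet}
Let $f\colon\R^2\to M$ have rank one, and let $(\psi_1,\psi_2)$ be a loop at $0$ in $\R^2$.
Let $\sigma=\sigma_{a,s}$ be a smooth family of loops at $f(a)$, and put
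$\ell=f\bigl(a+(s\psi_1,\eps\psi_2)\bigr)-f(a)$. Then, for small $(s,\eps)$,
\[
\Theta(\sigma,\ell)=d_{\sigma,\ell\cdot\sigma}\cdot\exp\Delta(a,s,\eps),
\]
where $\Delta$ is smooth and its 2-jet in $(s,\eps)$ vanishes at $(0,0)$.
\end{lemma}

\begin{proof}
By (T), the loops $\ell$ have a smooth family of thin contractions. So
$\Delta=\sum_k\rho_kF(\sigma,L_k\ell)-F(\sigma,\ell)$ is smooth, and its 2-jet is
continuous in $a$. As in Lemma \ref{lem:flat}, it suffices to treat points $a$ near which
$f=g\circ\chi$, with $g$ a curve and $\chi(a)=0$. It also suffices to show
$\Delta=O(\eta^3)$ on every ray $(s,\eps)=\eta(s_0,\eps_0)$.

On such a ray, $\chi(a+(s\psi_1,\eps\psi_2))=\eta\chi_\eta$ for a smooth family $\chi_\eta$
of loops at $0$ in $\R$. Write $g(\eta z)-g(0)=\eta zv+\eta^2R_\eta(z)$, where $v=g'(0)$,
$R$ is smooth and $R_\eta(0)=0$. For a small vector $w$ and a small matrix $B$, put
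\[
\Phi(\eta,w,B):=F\bigl(\sigma_{a,\eta s_0},\ \chi_\eta w+BR_\eta(\chi_\eta)\bigr).
\]
The loop in the second argument factors through $\chi_\eta$. So $\Phi$ is smooth by (T).
We have $\Phi(\eta,0,0)=0$ and $F(\sigma,L\ell)=\Phi(\eta,\eta Lv,\eta^2L)$ for every
matrix $L$. Taylor expansion in $(w,B)$ gives
\[
F(\sigma,L\ell)=\eta\,\Phi_1(\eta)[Lv]+\eta^2\Phi_2(\eta)[L]
+\eta^2\Phi_3(\eta)[Lv\otimes Lv]+O(\eta^3),
\]
with linear maps $\Phi_j(\eta)$ that do not depend on $L$. Now \eqref{eq:rho} gives
$\Delta=O(\eta^3)$.
\end{proof}

In the cylinder $[0,1]\times S^1$, where $S^1=\R/\Z$, consider the polygonal loops
\begin{align*}
z_r&\colon\ (0,r)\to(0,1)\to(1,1)\to(1,1+r)\to(0,1+r),\\
b_{r,\eps}&\colon\ (0,r)\to(1,r)\to(1,r+\eps)\to(0,r+\eps)\to(0,r).
\end{align*}
The loops $z_0$ and $z_1$ are thin homotopic to the boundary circles $\{0\}\times S^1$ and
$\{1\}\times S^1$. Cancelling retraced edges gives a thin homotopy from $b_{r,\eps}z_r$ to
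$z_{r+\eps}$ that is smooth in $(r,\eps)$.

Let $h\colon[0,1]\times S^1\to M$ be smooth, with boundary loops $h_0$ and $h_1$. Assume
that it is narrow, in the sense that $w=h(u,r)-h(0,r)$ and all $L_kw$ lie in $B_{h(0,r)}$
for all $(u,r)$. For small $\eps$ we have the maps
\[
K_{r,\eps}\colon\ P_{h\circ z_r}\xrightarrow{\ \Theta\ }P_{h\circ(b_{r,\eps}z_r)}
\xrightarrow{\ d\ }P_{h\circ z_{r+\eps}} .
\]
The derivative of $K_{r,\eps}K_{r,0}^{-1}$ at $\eps=0$ is a connection on the bundle
$r\mapsto P_{h\circ z_r}$. We take its parallel transport from $r=0$ to $r=1$ and compose
with $d$ at both ends. The result is an equivariant map
\[
T(h)\colon P_{h_0}\to P_{h_1}
\]
that depends smoothly on $h$. For nearby loops $\tau_0,\tau_1$, let $T(\tau_0,\tau_1)$ be
this map for the linear homotopy between them.

\begin{lemma}\label{lem:T}
Let $f\colon\R\times S^1\to M$ have rank one, and put $\tau_s=f(s,-)$. Then
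\[
T(\tau_{s_0},\tau_{s_0+s})=d_{\tau_{s_0},\tau_{s_0+s}}\cdot\exp O(s^2).
\]
In particular, $T(\tau,\tau)=\mathrm{id}$ for every loop $\tau$.
\end{lemma}

\begin{proof}
Put $h^s(u,r)=f(s_0+su,r)$. This map has rank one. So $d$ trivializes the bundle
$r\mapsto P_{h^s\circ z_r}$, smoothly in $s$. We apply Lemma \ref{lem:jet} with
$a=(s_0,r)$, with $\sigma=h^s\circ z_r$, and with $(\psi_1,\psi_2)$ the boundary of the
unit square. In our trivialization, $K_{r,\eps}$ is multiplication by
$\exp\Delta(a,s,\eps)$. Hence
\[
T(h^s)=d_{\tau_{s_0},\tau_{s_0+s}}\cdot
\exp\int_0^1\partial_\eps\Delta\bigl((s_0,r),s,0\bigr)\,\mathrm dr ,
\]
and the integral is $O(s^2)$.

Let $k^s$ be the linear homotopy from $\tau_{s_0}$ to $\tau_{s_0+s}$. Then
$h^s=k^s+s^2q^s$, where $q^s$ is smooth in all variables and vanishes on the boundary of
the cylinder. The maps $T(k^s+zq^s)$ are smooth in $(s,z)$, and their source and target do
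not depend on $z$. So $T(h^s)$ and $T(k^s)$ differ by a factor $\exp O(s^2)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:D}]
Let $p$ be a plot of $P$ over a plot $c$ of $LM$. For $w'$ near $w$, define $g(w,w')\in A$
by
\[
p(w')=T\bigl(c(w),c(w')\bigr)\bigl(p(w)\bigr)\cdot g(w,w').
\]
Then $g$ is smooth and $g(w,w)=1$. Let $p^*\omega$ be the differential of $g$ in $w'$ at
$w'=w$. This is compatible with reparameterization of plots. Multiplying $p$ by an
$A$-valued function adds the logarithmic derivative of that function. Hence $\omega$ is a
connection on $P$.

By Lemma \ref{lem:T}, the curve $s\mapsto d_{\tau_0,\tau_s}(p_0)$ is horizontal for every
thin homotopy $(\tau_s)$ and every $p_0\in P_{\tau_0}$. So $\omega$ integrates $d$. The
converse implication in the theorem is trivial.
\end{proof}

\appendix
\section{An Almost-Thin Bundle without Connection}\label{sec:app}

Let $\N=\{1,2,\dots\}$. For $f\colon\N\to\N$, put $I_f=\{(n,m):m\le f(n)\}$. Assuming the
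continuum hypothesis, Marde\v si\'c and Prasolov \cite{MP} constructed functions
$\phi_f\colon I_f\to\Z$ with the following two properties. Any two of them agree at all but
finitely many points of their common domain. No function $\N^2\to\Z$ agrees with each
$\phi_f$ at all but finitely many points of $I_f$. Such families are used for a similar
purpose in condensed mathematics \cite{BL}.

\begin{proposition}
Assume the continuum hypothesis. Then there is an almost-thin principal $\R$-bundle over
$L\R^2$ that admits no connection.
\end{proposition}

\begin{proof}
Put $r_{nm}=2^{-n}m^{-n-1}$. Choose pairwise disjoint discs $D_{nm}$ of radius $2r_{nm}$ at
distance $O(2^{-n})$ from the origin. Let $\tau_{nm}$ run $m$ times around the concentric
circle of radius $r_{nm}$. Then $\tau_{nm}\to0$ in $L\R^2$ as $n\to\infty$, uniformly in
$m$.

Choose 1-forms $\xi_{nm}$ supported in $D_{nm}$, of norm $O(1/r_{nm})$, with
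$\int_{\tau_{nm}}\xi_{nm}=m$. Let $\beta$ be a smooth function that vanishes on
$[-\frac12,\frac12]$ and has $\beta(1)=1$. The functions
\[
\chi_{nm}(\tau):=\beta\Bigl(\frac1m\int_\tau\xi_{nm}\Bigr)
\]
are smooth and invariant under thin homotopy. We have $\chi_{nm}(\tau_{nm})=1$, and
$\chi_{nm}$ vanishes on all other loops $\tau_{n'm'}$. Let $X_f$ be the set of loops on
which $\chi_{nm}$ vanishes for all $(n,m)\notin I_f$.

We claim that every plot of $L\R^2$ lies locally in some $X_f$. We use Yomdin's method of
polynomial approximation. Let $r=r_{nm}$, and let $\tau$ vary in a $C^k$-bounded set. Cut
$S^1$ into $\lceil r^{-1/k}\rceil$ equal arcs. On each arc, $\tau$ differs from a
polynomial of degree less than $k$ by a function whose supremum and total variation are
$O(r)$. A polynomial curve of bounded degree has length $O(r)$ inside a disc of radius
$O(r)$. Hence $\int_\tau\xi_{nm}=O(r^{-1/k})$. For fixed $n$ and $k=2n+2$ this is
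$O(m^{1/2})$. So $\chi_{nm}(\tau)=0$ for all large $m$, uniformly on the bounded set. Plots
are locally bounded in every $C^k$, and the claim follows.

Thus $\coprod_fX_f\to L\R^2$ is a subduction. The sums
\[
g_{ff'}=\sum_{(n,m)\in I_f\cap I_{f'}}\bigl(\phi_f-\phi_{f'}\bigr)(n,m)\,\chi_{nm}
\]
are finite and form a smooth cocycle on the sets $X_f\cap X_{f'}$. By descent
\cite[Theorem 3.1.5]{I} they define a principal $\R$-bundle $P$. The sets $X_f$ and the
functions $g_{ff'}$ are invariant under thin homotopy, so $P$ is almost-thin.

Suppose that $P$ has a connection. Parallel transport along rays in the vector space
$L\R^2$ gives a smooth section. This means smooth functions $u_f$ on $X_f$ with
$u_f-u_{f'}=g_{ff'}$, and we may assume $u_f(0)=0$. The number
\[
\psi(n,m):=\phi_f(n,m)-u_f(\tau_{nm})
\]
is the same for all $f$ with $(n,m)\in I_f$. We show that $|u_f(\tau_{nm})|<\frac12$ for
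all but finitely many $(n,m)\in I_f$. Rounding $\psi$ to the nearest integer then
contradicts the choice of the $\phi_f$.

If there were infinitely many exceptions, they would contain a sequence of distinct loops
$\tau_j$ that converges to $0$ fast. By \cite[2.8]{KrM} there is a smooth curve $c$ with
$c(1/j)=\tau_j$ and $c(0)=0$. Near $0$ it lies in some $X_{f'}$, so $u_{f'}(\tau_j)\to0$.
But $g_{ff'}(\tau_j)=0$ for almost all $j$. Hence $u_f(\tau_j)\to0$, a contradiction.
\end{proof}

\section*{Table of Notations}

\begin{tabular}{@{}lp{9.3cm}l@{}}
$\Ath$ & almost-thin fusion bundles & Definition \ref{def:A}\\
$\pi(M)$ & thin fundamental group at $x$ & Section 2.1\\
$\Ext(M)$ & thin $\Gamma$-extensions of $\pi(M)$ & Definition \ref{def:B}\\
$\Grb^{cs}_A$, $\Grb^{cs}_\Gamma$ & gerbes with connective structure & Sections 2.1, 5.1\\
$\Fr(M)$ & framed $\Gamma$-gerbes with connective structure & Section 5.1\\
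$\Rep(U)$ & smooth homomorphisms from $\pi(U)$ to $\Gamma$ & Section 5.2
\end{tabular}

\end{document}
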